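\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sG}{\mathcal G}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PE}{\mathbb P^2\!/\!E}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\epsilon}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}
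\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\title[The local-relative correspondence by one localization]{The higher genus local-relative correspondence by one localization, and the holomorphic anomaly equation for $(\PP^2,E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local-relative correspondence of Bousseau--Fan--Guo--Wu, as an identity of Chow classes, for every smooth nef divisor and in every genus. We put a cycle class on the space of ordinary stable maps to the deformation to the normal cone and localize it once. The argument needs no degeneration formula, no relative localization and no rubber calculus.

For log Calabi--Yau surfaces, we deduce the formula involving the elliptic curve from Serre duality. For $(\PP^2,E)$, we then obtain the holomorphic anomaly equation from the chain rule.
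\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The local-relative correspondence}
Fix a smooth projective complex variety $X$, a smooth nef divisor $D\subset X$ with normal bundle $N$, and a curve class $\beta$ with $\beta\cdot D>0$. Two virtual classes can be compared on $\bM_g(X,\beta)$. The first is the local class
\[
[\bM_g(\cO_X(-D),\beta)]^\vir=e\big(R^1\pi_*f^*\cO_X(-D)\big)\cap[\bM_g(X,\beta)]^\vir ,
\]
where $\pi$ and $f$ are the universal curve and map. The second comes from the space $\bM_g(X/D,\beta)$ of relative stable maps \cite{Li} with one marking, of contact order $\beta\cdot D$, through the stabilization map $\mathrm{st}\colon\bM_g(X/D,\beta)\to\bM_g(X,\beta)$.

The comparison is a sum over graphs. A \emph{star} $\sG$ of type $(g,\beta)$ has a central vertex labelled $(h,\beta_0)$, with $\beta_0\in H_2(D)$, joined to $m\geq0$ outer vertices labelled $(g_i,\beta_i)$, with $\beta_i\in H_2(X)$. We require that the genera add up to $g$, that the classes add up to $\beta$ in $X$, that $d_i:=\beta_i\cdot D>0$, and that $\beta_0\neq0$ or $2h-2+m>0$. Put
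\[
\bM_\sG=\bM_{h,m}(D,\beta_0)\times_{D^m}\prod_{i=1}^m\bM_{g_i}(X/D,\beta_i).
\]
Its virtual class is the Gysin pullback, along the diagonal of $D^m$, of the product of the virtual classes. Stabilizing and gluing gives $\mathrm{gl}_\sG\colon\bM_\sG\to\bM_g(X,\beta)$.

Let $\C^*$ act on $N\oplus N^\vee$ with weights $(t,-t)$. Write $u=t+c_1(N)$, and $u_i$ for its pullback by the $i$-th evaluation map. Let $\psi_i$ be the cotangent classes of the central factor, and let $\bar\psi_i$ be the cotangent class pulled back from $\bM_{g_i,1}(X,\beta_i)$.\footnote{This is also the cotangent class of the relative marking. As $N$ is nef, each connected piece of the curve in the last bubble meets the relative divisor, so there is only one piece. By stability it is not a trivial cylinder, so the marked component survives stabilization.} Define, as a Laurent polynomial in $t$,
\begin{equation}\label{eq:c}
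c_\sG=e\big(-R\pi_*f^*(N\oplus N^\vee)\big)\prod_{i=1}^m\frac{(-1)^{d_i}d_i\,u_i}{u_i-d_i\psi_i}\cdot\frac{t\,(-1)^{g_i}\lambda_{g_i}}{u_i+d_i\bar\psi_i},
\end{equation}
where the equivariant Euler class is taken on the central factor.

\begin{thm}[{\cite[Theorem 1.1]{BFGW}}]\label{thm:main}
For all $g\geq0$, we have in $A_*(\bM_g(X,\beta))$
\begin{align*}
[\bM_g(\cO_X(-D),\beta)]^\vir={}&\frac{(-1)^{\beta\cdot D-1}}{\beta\cdot D}\,\mathrm{st}_*\big((-1)^g\lambda_g\cap[\bM_g(X/D,\beta)]^\vir\big)\\
&+\sum_{\sG}\frac1{|\Aut\sG|}(\mathrm{gl}_\sG)_*\big([c_\sG]_{t^0}\cap[\bM_\sG]^\vir\big),
\end{align*}
where $\sG$ runs over the stars of type $(g,\beta)$.
\end{thm}

The genus $0$ case is due to van Garrel, Graber and Ruddat \cite{GGR}; see \cite{WY} for a recent extension in that genus. The general case is due to Bousseau, Fan, Guo and Wu, and theirs is the only earlier proof that we know. It degenerates $X$ to the normal cone of $D$, applies the degeneration formula, applies relative localization to the bubble, and merges the resulting rubber terms with the theory of $(X,D)$. This leaves a disconnected relative moduli space carrying a target cotangent class. To factor that class over the outer vertices, they prove a product formula for rubber, using a disconnected version of the comparison with root gerbes in \cite{FWY}.

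Our aim is a simpler proof. We keep the family $\cX\to\A^1$ used in \cite{GGR,BFGW}, but we work with ordinary stable maps to its total space. We extend the virtual class across the special fibre by taking a closure in a universal stack, and we localize for the torus that scales $\A^1$. The stars appear directly as fixed loci. The factorization over outer vertices is now the usual splitting axiom, because the centre of a star maps to the smooth locus of the special fibre. What remains is the contribution of one outer vertex, which comes from a single divisor of multiplicity one.

Besides standard intersection theory, we use only the foundational comparison of relative and logarithmic stable maps \cite{AMW,GS}. It serves to rewrite the definition of the relative class (Lemma \ref{lem:rel}); the proof in \cite{BFGW} also relies on \cite{AMW}. Working over a universal target is a method of \cite{ACW,AMW}. Defining relative cycles by closure and imposing tangency by jets go back to Gathmann \cite{Ga}. Lemma \ref{lem:star} adapts the vanishing argument of \cite{GGR}.

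\subsection{Log Calabi--Yau surfaces}
Take $X$ to be a surface $S$ and $D$ a connected smooth nef anticanonical curve $E$. Put $k=E\cdot E$. Let $N^{K_S}_{g,\beta}$ be the degree of the local class, and $N^{S/E}_{g,\beta}$ the degree of $(-1)^g\lambda_g\cap[\bM_g(S/E,\beta)]^\vir$. Summing over classes with $\beta\cdot E>0$, set
\[
\bar F_g^{K_S}=\sum_\beta N^{K_S}_{g,\beta}Q^\beta,\qquad
\bar F_g^{S/E}=\sum_\beta\frac{(-1)^{\beta\cdot E+g-1}}{\beta\cdot E}N^{S/E}_{g,\beta}Q^\beta .
\]
With $\ell=\log Q^E$, and reading $1/k$ as $0$ when $k=0$, set
\begin{align*}
F_g^{K_S}&=\bar F_g^{K_S}-\delta_{g,0}\frac{\ell^3}{6k^2}+\delta_{g,1}\Big(\frac{\chi(S)}{24k}-\frac1{24}\Big)\ell,\\
F_g^{S/E}&=\bar F_g^{S/E}-\delta_{g,0}\frac{\ell^3}{6k^2}-\delta_{g,1}\frac{\chi(S)}{24k}\,\ell .
\end{align*}
Let $\partial$ be the derivation $\partial Q^\beta=(\beta\cdot E)Q^\beta$. We collect all genera in
\[
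K=\sum_g\eps^gF_g^{K_S},\qquad W=\sum_g(-\eps)^gF_g^{S/E}.
\]
We write $K_{(n)}$ and $W_{(n)}$ for $\partial^nK$ and $\partial^nW$ with the terms having $2g-2+n\leq0$ deleted.

Let $\omega$ be the point class of $E$, and let $\tau_a$ denote the insertion $\psi^a\ev^*\omega$. For $\ba=(a_1,\dots,a_n)$, the genus $h$ stationary invariants of $E$ form the series
\[
F^E_{h,\ba}=-\frac{\delta_{h,1}\delta_{n,0}}{24}\log\big((-1)^k\tilde\cQ\big)+\sum_{r\geq0}\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_{h,r}\,\tilde\cQ^r ,
\]
which vanishes unless $\sum a_i=2h-2$. Put
\[
G=\sum_{h,n\geq1}\frac{(-\eps)^{h-1}}{n!}\sum_{a_1,\dots,a_n\geq0}F^E_{h,\ba}\,v_{a_1}\cdots v_{a_n}.
\]

\begin{thm}[{\cite[Theorem 1.2]{BFGW}}]\label{thm:surface}
After the substitution
\begin{equation}\label{eq:sub}
\tilde\cQ=(-1)^kQ^E\exp\big(-\partial^2\bar F_0^{S/E}\big),\qquad v_a=-W_{(a+2)},
\end{equation}
we have $K=W+\eps F^E_{1,\emptyset}+\eps G$.
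\end{thm}

When $k=0$, the monomials $Q^{rE}$ are excluded from $K$ and $W$ by definition, and they are to be dropped from $F^E_{1,\emptyset}$ as well. The coefficient of $\eps^g$ is the formula as stated in \cite{BFGW}, where it is derived with the quantum Riemann--Roch theorem. We use instead a variant of Mumford's relation for the Hodge bundle \cite{Mu}. A related all-genus form appears in the work of Fu, Guo and Zhang \cite{FGZ}, who take the theorem as input and invert it.

\subsection{Quasimodularity and holomorphic anomaly for $(\PP^2,E)$}
For $S=\PP^2$ we have $\partial=3Q\frac{d}{dQ}$. Let $\cQ=e^{2\pi i\tau}=-Q+\cdots$ be the cube root of $\tilde\cQ$. The ring of quasimodular forms for $\Gamma_1(3)$ is freely generated by the following forms, of weights $1$, $2$ and $3$:
\[
A=\Big(\frac{\eta(\tau)^9}{\eta(3\tau)^3}+27\frac{\eta(3\tau)^9}{\eta(\tau)^3}\Big)^{1/3},\quad
B=\frac{E_2(\tau)+3E_2(3\tau)}4,\quad C=\frac{\eta(\tau)^9}{\eta(3\tau)^3}.
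\]
Put $\cR_{g,n}=C^{-(2g-2+n)}\,\Q[A,B,C]_{6g-6+2n}$ and $F^{\PE}_{g,n}=(Q\frac d{dQ})^nF_g^{\PE}$.

\begin{thm}[\cite{BFGW}]\label{thm:HAE}
If $2g-2+n>0$, then $F^{\PE}_{g,n}\in\cR_{g,n}$ and
\begin{equation}\label{eq:HAE}
\frac{\partial}{\partial B}F^{\PE}_{g,n}=\frac14\sum_{\substack{g_1+g_2=g,\ n_1+n_2=n\\2g_i-2+n_i\geq0}}\binom n{n_1}F^{\PE}_{g_1,n_1+1}F^{\PE}_{g_2,n_2+1}.
\end{equation}
For $g\geq2$, the degree of $F_g^{\PE}$ in $B$ is at most $2g-3$.
\end{thm}

As in \cite{BFGW}, we deduce this from Theorem \ref{thm:surface} and the known results for local $\PP^2$ and for $E$. The inductions giving quasimodularity and the degree bound are theirs. For \eqref{eq:HAE}, one application of the chain rule replaces their matching of sums over partitions. Brini and Schuler \cite{BS} approach the anomaly equation through the equivariant theory of $K_{\PP^2}\times\C^2$; their link to the relative theory again uses the degeneration formula.

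\subsection{Plan of the paper}
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:surface} in Section \ref{sec:surface}, and Theorem \ref{thm:HAE} in Section \ref{sec:P2}.

\section{The local-relative correspondence}\label{sec:main}

\subsection{The relative class as a closure}
Chow groups have rational coefficients. We write $\fM_{g,n}$ for the stack of prestable curves, and $\fM_{g,n}(\mathcal Y)$ for the stack of maps from such curves to a stack $\mathcal Y$. A smooth morphism $Y\to\mathcal Y$ from a quasi-projective variety induces
\[
\phi\colon\bM_{g,n}(Y)\longrightarrow\fM_{g,n}(\mathcal Y),
\]
with perfect obstruction theory $(R\pi_*f^*T_{Y/\mathcal Y})^\vee$. The virtual pullback $\phi^!$ commutes with flat and Gysin pullbacks and is functorial \cite{Ma}. It is also compatible with proper birational pushforward, by Costello's theorem \cite{HW}.

Let $\cA=[\A^1/\Gm]$ be the stack of line bundles with a section. The equation $s$ of $D$ gives a smooth morphism $X\to\cA$, with $T_{X/\cA}=T_X(-\log D)$. For $d>0$, let
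\[
\fR_{g,d}\subset\fM_{g,1}(\cA)
\]
be the reduced closure of the locus of $(C,p,\cO(dp),1_{dp})$ with $C$ smooth, where $1_{dp}$ is the canonical section. It is integral of dimension $3g-2$, and on it the section vanishes at the marking. Let
\[
\rho_{g,\beta}\in A_*\big(\bM_{g,1}(X,\beta)\times_XD\big)
\]
be the pushforward of $[\bM_g(X/D,\beta)]^\vir$. By the projection formula, Theorem \ref{thm:main} involves the relative theory only through these classes.

\begin{lem}\label{lem:rel}
With $d=\beta\cdot D$, we have $\rho_{g,\beta}=\phi^![\fR_{g,d}]$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{AMW}, the virtual class of the space of stable logarithmic maps also pushes forward to $\rho_{g,\beta}$. Let $\mathfrak L$ be the stack of logarithmic maps to $\cA$ with one marking of contact order $d$. The logarithmic moduli space is the base change of $\mathfrak L$ along $\phi$, its virtual class is $\phi^![\mathfrak L]$, and $\mathfrak L$ is reduced with the locus of smooth $(C,p,\cO(dp),1_{dp})$ as a dense open substack; see \cite[\S2.2]{AMW} and \cite[\S1.6]{AW}.

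The morphism $\mathfrak L\to\fM_{g,1}(\cA)$ is representable and proper. Indeed, the morphism forgetting logarithmic structures has these properties for any projective family of targets with logarithmic structure pulled back from $\cA$ \cite{GS}. Given a family of curves mapping to $\cA$, take that family as the target and restrict to the identity map. Thus $\mathfrak L\to\fR_{g,d}$ is proper and birational, and Costello's theorem applies.
\end{proof}

\subsection{A class on the deformation to the normal cone}
Let $\cX$ be the blow-up of $X\times\A^1$ along $D\times0$, and let $w$ be the coordinate on $\A^1$. Let $P$ be the exceptional divisor, and let $\cD$ and $X_0$ be the strict transforms of $D\times\A^1$ and $X\times0$. The equations $x,y,z$ of $P,\cD,X_0$ satisfy
\[
s=xy,\qquad w=xz,\qquad(y,z)\neq(0,0).
\]
Put $D_0=\cD\cap P$. Then $P^\circ=P\setminus X_0$ is the total space of $N$, with zero section $D_0$.

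Let $\cB=[\A^2/\Gm]$ be the stack of triples $(M,x,z)$, where $M$ is a line bundle, $x$ is a section of $M$, and $z$ is a section of $M^\vee$. It carries the function $w=xz$, which identifies $\{z\neq0\}\subset\cB$ with $\A^1$. The blow-up parametrizes lines $M\subset\cO_X(D)\oplus\cO_X$ containing $(s,w)$. In other words,
\begin{equation}\label{eq:X}
\cX=\{(y,z)\neq(0,0)\}\subset X\times_\cA(\cB\times\cA),
\end{equation}
where $\cB\times\cA\to\cA$ sends $(M,x,z;L,y)$ to $(M\otimes L,xy)$. Hence $\cX\to\cB\times\cA$ is smooth, with relative tangent bundle pulled back from $T_X(-\log D)$. In particular $\cX\to\cB$ is smooth. We let $T=\C^*$ act by scaling $z$, so that $\A^1$ has tangent weight $-t$ at $0$. The fixed locus of $\cX$ is $X_0\sqcup D_0$, and the equivariant class of $\cD$ restricts to $u$ on $D_0$.

The function $w$ is constant on any prestable curve mapping to $\cB$, and if $w\neq0$ then $x$ trivializes $M$. So the open substack $\{w\neq0\}$ of $\fM_{g,n}(\cB)$ is $\fM_{g,n}\times\Gm$. Let
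\[
\fN_{g,n}\subset\fM_{g,n}(\cB)
\]
be its reduced closure. This stack is integral of dimension $3g-2+n$, flat over $\A^1$ and $T$-invariant, and $\deg M=0$ on it. Let $\fN^0_{g,n}$ be its fibre over $0$. Write $\cM_{g,n}$ for the space of ordinary stable maps to $\cX$, and define equivariant classes
\[
\mu_{g,n}=\phi^![\fN_{g,n}],\qquad\mu^0_{g,n}=\phi^![\fN^0_{g,n}].
\]
The class $\mu^0$ lives on the fibre of $\cM_{g,n}$ over $0$, and its pushforward to $\cM_{g,n}$ is $-t\mu$. The Gysin restriction of $\mu$ to $w=1$ is the usual virtual class of $X$. On maps with image in $P^\circ$, the class $\mu^0$ is the usual virtual class of $P^\circ$.

We need to know how $\fN$ meets two kinds of boundary strata.

\begin{lem}\label{lem:split}
Let $\xi\colon\prod_v\fM_{g_v,n_v}\to\fM_{g,0}$ be the gluing map of a tree with $m$ edges. On the open substack where the $m$ glued nodes map to $P^\circ$, we have
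\[
\xi^!\mu^0_{g,0}=\Delta^!\prod_v\mu^0_{g_v,n_v},
\]
where $\Delta$ is the diagonal of $(P^\circ)^m$.
\end{lem}

\begin{proof}
We work throughout where $z\neq0$ at the glued points. There, maps to $\cB$ glue exactly when their values of $w$ agree, and they glue uniquely. Let $\fN'$ be the fibre product of the $\fN_{g_v,n_v}$ over $\A^1$. We claim that $\xi^![\fN_{g,0}]=[\fN']$. This is clear over $w\neq0$. By flatness, $\fN'$ is the closure of its part over $w\neq0$, so it is irreducible of the expected dimension. It therefore suffices to show that $\xi^{-1}(\fN_{g,0})\subset\fN'$ as sets.

Let $C=\bigcup C_v\to\cB$ be a point of $\xi^{-1}(\fN_{g,0})$. It has a deformation over a power series ring $\C[[\zeta]]$ with $w(\zeta)\neq0$. Restrict the formal deformation to the complement of the glued points in $C_v$. Around each glued point $p$, choose a small smooth affine open $U\subset C_v$ on which $z\neq0$. Over $U\setminus p$ the formal deformation of the curve is trivial, and the map to $\cB$ is the constant $w(\zeta)$. So we can glue in the trivial deformation of $(U,p)$. By Grothendieck's existence theorem we obtain a deformation of $C_v\to\cB$ with the same $w(\zeta)\neq0$. Hence $C_v\to\cB$ lies in $\fN_{g_v,n_v}$, which proves the claim.

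Restricting to $w=0$ gives $\xi^![\fN^0_{g,0}]=\prod_v[\fN^0_{g_v,n_v}]$. Now apply $\phi^!$. Since $T_{\cX/\cB}|_{P^\circ}=T_{P^\circ}$, the normalization sequence for $f^*T_{\cX/\cB}$ makes the obstruction theories compatible over $\Delta$, as in the usual splitting axiom \cite{Be}.
\end{proof}

Next, let $j\colon\fM^{\mathrm{sm}}_{0,2}\times\fM_{g,1}\to\fM_{g,1}$ attach a smooth rational curve $(B,p,\nu)$ to a curve $(C',\nu)$ at $\nu$. Fix $d>0$. Let $\mathfrak U\subset j^{-1}\fM_{g,1}(\cB)$ be the open substack where
\[
z(p)\neq0,\qquad\deg M|_B=-d,\qquad M|_{C'}\text{ is nef of degree }d .
\]
On $\mathfrak U$ we have $x|_B=0$ and $z|_{C'}=0$ for degree reasons. Let $\tilde\fR\subset\mathfrak U$ be the closed substack where $(C',\nu,M,x)$ lies in $\fR_{g,d}$ and $z|_B$ has divisor $d\nu$. Once the data on $C'$ are given, a point of $\tilde\fR$ amounts to a $d$-th root $T_\nu B$ of the line $M^\vee_\nu$. So $\tilde\fR$ is a gerbe of degree $1/d$ over an open substack of $\fR_{g,d}$. In particular it is integral of dimension $3g-2$.

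\begin{lem}\label{lem:bridge}
On $\mathfrak U$ we have $j^![\fN_{g,1}]=[\tilde\fR]$.
\end{lem}

\begin{proof}
The left side is the cycle cut out by the smoothing parameter $q$ of $\nu$, and it has pure dimension $3g-2$. We find its support and then its multiplicity.

A point of the support is the closed fibre of a family over a discrete valuation ring with smooth generic fibre and $w\neq0$. The divisor of $z$ on this surface is vertical and does not contain $B$. So $z|_B$ vanishes only at $\nu$. The bundle $M(dp)$ has degree $0$ on $B$, so the pair $(M(dp),x1_{dp})$ descends along the contraction of $B$. The contracted family has generic fibre $(C,p,\cO(dp),1_{dp})$ and closed fibre $(C',\nu,M,x)$. Hence the point lies in $\tilde\fR$.

At a general point of $\tilde\fR$, the curve $C'$ is smooth and $(M,x)|_{C'}=(\cO(d\nu),1_{d\nu})$. Take a small smooth chart of $\fM_{g,1}$ around $B\cup C'$. On its universal curve, $q=bc$, where $b$ and $c$ are the equations of the divisors $\mathbf B$ and $\mathbf C'$ swept out by the two components. The triples
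\begin{equation}\label{eq:model}
\big(\cO(d\mathbf B),\ b^d,\ a\,c^d\big),\qquad a\in\Gm,
\end{equation}
have $w=aq^d$. So they lie in $\fN_{g,1}$, and they include our point.

Conversely, work on the pullback of $\fN_{g,1}$ to the chart, near that point. It is reduced, and $qw\neq0$ on a dense open set. The bundle $M(-d\mathbf B)$ has multidegree zero and is fibrewise trivial on that set. It is therefore trivial, because the Jacobian of a family of compact type is separated. Then $x/b^d$ and $z/c^d$ are constant on the fibres over the dense set. They extend to units on the base, as one sees by evaluating along sections through $C'$ and $B$ respectively. After a unique rescaling of $M$, the family is \eqref{eq:model}. Thus $\fN_{g,1}\to\fM_{g,1}$ is smooth at our point, and $q$ vanishes with multiplicity one.
\end{proof}

\subsection{Localization}
Let $T$ act on a separated Deligne--Mumford stack of finite type. By the concentration theorem \cite{Kr}, pushforward from the fixed locus is an isomorphism on equivariant Chow groups once $t$ is inverted. So an equivariant class $\alpha$ has a well-defined part
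\[
\Res_\Sigma\alpha\in A_*(\Sigma)[t,t^{-1}]
\]
on each open and closed substack $\Sigma$ of the fixed locus. By uniqueness, residues commute with restriction to invariant open sets, products, Chern classes and proper pushforward. They also commute with Gysin pullback along an equivariant regular local immersion $j$. If $\Sigma'\subset j^{-1}\Sigma$ is open and closed and is \'etale over $\Sigma$, the excess intersection formula then gives
\begin{equation}\label{eq:excess}
\Res_{\Sigma'}j^!\alpha=e(N_j)\cap(\Res_\Sigma\alpha)|_{\Sigma'},
\end{equation}
where $N_j$ is the normal bundle of $j$.

Since $N$ is nef, $\cD$ has nonnegative degree on every complete curve in $\cX$. On maps of positive $\cD$-degree, $f^*\cO(-\cD)$ therefore has no sections, and
\[
V=R^1\pi_*f^*\cO(-\cD)
\]
is an equivariant vector bundle. We compute the residues of $e(V)\cap\mu^0$.

Each component of a $T$-fixed stable map lies in $X_0$, lies in $D_0$, or covers a fibre of $P\to D$ with total ramification over its two fixed points. Call the components of the last kind \emph{bridges}. Call the connected components of $f^{-1}(X_0)$ \emph{leaves}; a leaf may be a point.

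\begin{lem}\label{lem:star}
On a fixed locus where some leaf meets $r\geq2$ bridges, $e(V)=0$.
\end{lem}

\begin{proof}
Detach the leaf at these $r$ points. The bundle $f^*\cO(-\cD)$ is equivariantly trivial on the leaf. It has no sections on the rest of the curve, because each connected piece contains a bridge. The normalization sequence thus embeds $\C^r/\C$ in $V$ with weight $0$. On the finite cover that orders the $r$ points, $V$ has a nowhere vanishing invariant section.
\end{proof}

In the remaining fixed maps, each leaf meets exactly one bridge. We call their union an \emph{arm}. The curve consists of arms attached to the \emph{centre} $f^{-1}(D_0)$, which is connected.

\begin{lem}\label{lem:arm}
Let $\Sigma\subset\cM_{g,1}$ be the fixed locus of arms with a bridge of degree $d$ and a leaf of class $\beta$, marked at the point $p$ over $D_0$. If $\beta\cdot D\neq d$, then $\Res_\Sigma\mu^0=0$. If $\beta\cdot D=d$, and $\gamma\colon\Sigma\to\bM_{g,1}(X,\beta)\times_XD$ records the leaf, then
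\[
\gamma_*\Res_\Sigma\big(e(V)\cap\mu^0\big)=\frac{(-1)^{d-1}}u\cdot\frac{t\,(-1)^g\lambda_g}{u+d\bar\psi}\cap\rho_{g,\beta}.
\]
\end{lem}

\begin{proof}
The first claim holds because $\deg M=\beta\cdot D-d$. Assume $\beta\cdot D=d$. Then $\gamma$ is a gerbe of degree $1/d$. The tangent lines of the bridge $B$ at $p$ and at the node have classes $u/d$ and $-u/d$.

Near $\Sigma$, the pullback $f^*\cD$ is a divisor of degree $d$ in the smooth locus of the curve. Such divisors form an open substack of $\fM_{g,1}(\cB\times\cA)$ that is smooth over $\fM_{g,1}(\cB)$. The divisor $dp$ is a section $\sigma$ of this smooth morphism. Its normal bundle $H^0(\cO_{dp}(dp))$ is filtered by the lines $T_p^{\otimes i}$ with $1\leq i\leq d$. Let $Z\subset\cM_{g,1}$ be the locus where $f^*\cD=dp$. By \eqref{eq:X} and functoriality, $\sigma^!\mu$ is the virtual pullback of $[\fN_{g,1}]$ to $Z$ for the obstruction theory given by $T_X(-\log D)$.

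Consider the open and closed part of $j^{-1}Z$ where $B$ is contracted in $X$ and $C'$ has class $\beta$. It contains $\Sigma$ and maps to $\mathfrak U$. There, by Lemma \ref{lem:bridge}, $j^!\sigma^!\mu$ is the virtual pullback of $[\tilde\fR]$. By \eqref{eq:X}, an object lying over $\tilde\fR$ is a stable lift to $X$, constant on $B$, of the map $(M(dp),x1_{dp})\colon B\cup C'\to\cA$. This is the same as a stable lift of $(M,x)\colon C'\to\cA$. The two obstruction theories agree, since contracting $B$ does not change cohomology. So by Lemma \ref{lem:rel}, the class $j^!\sigma^!\mu$ is $\gamma^*\rho_{g,\beta}$, supported on $\Sigma$. Applying \eqref{eq:excess} to $\sigma$ and $j$, we get
\begin{equation}\label{eq:arm}
d!\Big(\frac ud\Big)^d\Big(-\frac ud-\bar\psi\Big)\cap\Res_\Sigma\mu=\gamma^*\rho_{g,\beta}.
\end{equation}

On $\Sigma$ we have $V=H^1(\cO(-dp))$, which sits in the exact sequence
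\[
0\to H^0(\cO_{dp})/\C\to V\to H^1(\cO)\to0 .
\]
Hence $e(V)=(d-1)!\,(-u/d)^{d-1}(-1)^g\lambda_g$. Combine this with \eqref{eq:arm}, with $\mu^0=-t\mu$, and with $\gamma_*\gamma^*=1/d$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
Take the part of $\cM_{g,0}$ where $\deg M=0$ and the class in $X$ is $\beta$. It is proper over $\bM_g(X,\beta)\times\A^1$. The pushforward of $e(V)\cap\mu^0$ to $\bM_g(X,\beta)$ is a polynomial in $t$, whose constant term is the nonequivariant pushforward. Nonequivariantly, the restrictions of a class on $\bM_g(X,\beta)\times\A^1$ to $w=0$ and $w=1$ agree. So this constant term is $[\bM_g(\cO_X(-D),\beta)]^\vir$.

We compute the same constant term as a sum of residues. By Lemma \ref{lem:star} there are three cases.

\smallskip
\emph{The centre is a curve}, of genus $h$ and class $\beta_0$, with $m$ arms. Apply Lemma \ref{lem:split} to the nodes joining the centre to the arms, and take residues. By Lemma \ref{lem:arm} the result vanishes unless each bridge has degree $d_i=\beta_i\cdot D$. So these loci are indexed by the stars $\sG$, and labelling the arms is a cover of degree $|\Aut\sG|$. The factors are as follows.
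\begin{itemize}
\item The centre gives $e(-R\pi_*f^*N)\cap[\bM_{h,m}(D,\beta_0)]^\vir$, by virtual localization \cite{GP} for the total space $P^\circ$ of $N$.
\item On the fixed locus, $\Delta^!$ is $\prod_iu_i$ times the Gysin map of the diagonal of $D^m$.
\item By \eqref{eq:excess}, we divide by $e(N_\xi)=\prod_i(u_i/d_i-\psi_i)$.
\item The normalization sequence gives $e(V)=e(-R\pi_*f^*N^\vee)\prod_i(-u_i)\,e(V_i)$, where $V_i$ is the bundle $V$ of the $i$-th arm.
\end{itemize}
By Lemma \ref{lem:arm}, the $i$-th arm and its node therefore contribute
\[
\frac{-u_i^2}{u_i/d_i-\psi_i}\cdot\frac{(-1)^{d_i-1}}{u_i}\cdot\frac{t\,(-1)^{g_i}\lambda_{g_i}}{u_i+d_i\bar\psi_i}\cap\rho_{g_i,\beta_i}.
\]
The coefficient is the $i$-th factor of \eqref{eq:c}. We obtain the sum over stars in Theorem \ref{thm:main}.

\smallskip
\emph{The centre is a node}, joining two arms. The same computation gives the factor $-u^2/(u/d_1+u/d_2)=O(t)$, while each arm is $O(t^{-1})$. There is no constant term.

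\smallskip
\emph{The centre is a smooth point}, so that the curve is a single unmarked arm with $d=\beta\cdot D$. The smooth locus of the universal curve over $\cM_{g,0}$ is open in $\cM_{g,1}$. On it $\mu^0_{g,1}$ is the pullback of $\mu^0_{g,0}$, since closure commutes with smooth pullback. Near our fixed locus, the divisor $\ev^{-1}(\cD)$ lies in this open set and is finite and flat of degree $d$ over $\cM_{g,0}$. Hence the residue is $u/d$ times that of Lemma \ref{lem:arm}. Its constant term is
\[
\frac{(-1)^{d-1}}d\,(-1)^g\lambda_g\cap\rho_{g,\beta},
\]
which pushes forward to the first term of Theorem \ref{thm:main}. \qed

\section{Log Calabi--Yau surfaces}\label{sec:surface}

\subsection{The twisted theory of the elliptic curve}
Here $D=E$ and $c_1(N)=k\omega$.

\begin{lem}\label{lem:twist}
In a stationary integral over $\bM_{h,n}(E,r)$, capping with the class $e(-R\pi_*f^*(N\oplus N^\vee))$ at $t=1$ is the same as inserting $(-1)^{h-1+kr}\exp(k\tau_1)$.
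\end{lem}

\begin{proof}
Let $\Omega$ be the relative dualizing sheaf of $\pi$. Put $\mathsf K=c_1(\Omega)$ and $\kappa=\pi_*(\mathsf K\,f^*\omega)$. By Serre duality,
\[
R\pi_*f^*N+(R\pi_*f^*N^\vee)^\vee=R\pi_*\big((1-\Omega)\otimes f^*N\big).
\]
The Todd class of $\pi$ is $\mathsf K/(e^{\mathsf K}-1)$ plus terms supported on the nodes, and $\mathsf K$ kills those terms \cite{Mu}. As $\omega^2=0$, the Chern character of the right side is
\[
-\pi_*\big(\mathsf K\,(1+kf^*\omega)\big)=2-2h-k\kappa .
\]
Dualizing $R\pi_*f^*N^\vee$, which has rank $1-h-kr$, changes its Euler class by the sign $(-1)^{1-h-kr}$. Therefore
\[
e\big(-R\pi_*f^*(N\oplus N^\vee)\big)=(-1)^{h-1+kr}\,t^{2h-2}\exp(k\kappa/t).
\]
The class $\kappa$ is compatible with pullback under forgetting a marking. On the universal curve $\bM_{h,n+1}(E,r)$, the differences $\psi_{n+1}-\mathsf K$ and $\psi_i-\pi^*\psi_i$ are supported on the sections, and $\ev_i^*\omega\,\ev_{n+1}^*\omega$ vanishes on the $i$-th section. So each factor $\kappa$ can be exchanged for an insertion $\tau_1$.
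\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}
In Theorem \ref{thm:main}, the class $(-1)^{g_i}\lambda_{g_i}\cap\rho_{g_i,\beta_i}$ is now a zero-cycle of degree $N^{S/E}_{g_i,\beta_i}$. So an outer vertex imposes a point condition on the centre, and $u_i$ and $\bar\psi_i$ may be replaced by $t$ and $0$. The central integral has degree $0$ in $t$, and we set $t=1$. The outer vertex becomes the insertion
\[
(-1)^{d_i}N^{S/E}_{g_i,\beta_i}\sum_{a\geq0}d_i^{a+1}\tau_a .
\]
Let $\bar K$ and $\bar W$ be formed from the series $\bar F$, and put $y_a=-\partial^{a+2}\bar W$. Weighted by $\eps^{g_i}Q^{\beta_i}$, these insertions add up to $\sum_ay_a\tau_a$. The sum over stars exponentiates this, so Lemma \ref{lem:twist} gives
\[
\bar K=\bar W+\eps\sum_{h,r}(-\eps)^{h-1}\big((-1)^kQ^E\big)^r\Big\langle\exp\Big(k\tau_1+\sum_ay_a\tau_a\Big)\Big\rangle_{h,r}.
\]
Since $\partial\ell=k$, we have $y_a+k\delta_{a,1}=v_a$ for $a\geq1$, and $y_0=v_0-\partial^2\bar F_0^{S/E}$. The divisor equation absorbs the insertion $-(\partial^2\bar F_0^{S/E})\tau_0$ by turning $(-1)^kQ^E$ into $\tilde\cQ$. Its one exception, $\langle\tau_0\rangle_{1,0}=-\frac1{24}$, leaves the term
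\[
\frac\eps{24}\partial^2\bar F_0^{S/E}=\frac\eps{24}\Big(\ell-\log\big((-1)^k\tilde\cQ\big)\Big).
\]
Thus $\bar K-\bar W=\eps\ell/24+\eps F^E_{1,\emptyset}+\eps G$. By definition $K-W=\bar K-\bar W-\eps\ell/24$, and the theorem follows. \qed

\section{Quasimodularity and holomorphic anomaly for $(\PP^2,E)$}\label{sec:P2}

\subsection{Known results for local $\PP^2$ and for $E$}
Put $\theta=\cQ\frac d{d\cQ}$ and $\nabla=36\frac\partial{\partial B}$. The Ramanujan identities for $\Gamma_1(3)$ are \cite{ASYZ}
\[
\theta A=\tfrac16A(B+A^2)-\tfrac13C,\qquad\theta B=\tfrac16(B^2-A^4),\qquad\theta C=\tfrac12C(B-A^2).
\]
We also have $3E_2(3\tau)=2B+A^2$, while $E_4(3\tau)$ and $E_6(3\tau)$ lie in $\Q[A,C]$. So on quasimodular forms in $\tilde\cQ=\cQ^3$, the operator $\nabla$ is $24\,\partial/\partial E_2$.

In modular form, the mirror theorems for local $\PP^2$ in genus $0$ and $1$ read \cite{ASYZ,CI,Hu}
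\[
Y:=\partial^3F_0^{K_{\PP^2}}=-\frac9C,\qquad\partial F_1^{K_{\PP^2}}=-\frac B{4C}.
\]
For $g\geq2$ we have $F_g^{K_{\PP^2}}\in\cR_{g,0}$ \cite{CI}, and the local anomaly equation \cite{LP,CI} is
\begin{equation}\label{eq:local}
\nabla K_{(0)}=K_{(1)}^2+\eps K_{(2)}.
\end{equation}

By Okounkov and Pandharipande \cite{OP}, for $n\geq1$ the series $F^E_{h,\ba}$ lies in $\Q[E_2,E_4,E_6]$ and has weight $\sum(a_i+2)$. More precisely, at $\eps=-1$ the series $e^G$ is the Bloch--Okounkov bracket $\langle\exp\sum_av_a\mathsf Q_{a+2}\rangle$, where the $\mathsf Q_i$ are the standard shifted symmetric functions. Zagier \cite{Za} proves that
\[
24\frac{\partial\langle\varphi\rangle}{\partial E_2}=\Big\langle\sum_{i,j\geq0}\binom{i+j}i\mathsf Q_{i+j}\frac{\partial^2\varphi}{\partial\mathsf Q_{i+1}\partial\mathsf Q_{j+1}}-\Big(\sum_{i\geq0}\mathsf Q_i\frac\partial{\partial\mathsf Q_{i+1}}\Big)^2\varphi\Big\rangle,
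\]
where $\mathsf Q_0=1$, and $\mathsf Q_1$ is set to $0$ after differentiating. Apply this to the exponential, and restore $\eps$ using $\sum a_i=2h-2$. With $G_a=\partial G/\partial v_a$ and $\delta=\sum_av_{a+1}\,\partial/\partial v_a$, the result is
\begin{equation}\label{eq:elliptic}
24\frac{\partial G}{\partial E_2}=-v_0+\eps\big(\delta^2G+(\delta G)^2\big)+\sum_{a,b\geq0}\binom{a+b+2}{a+1}v_av_b\,G_{a+b}.
\end{equation}
This is the stationary case of the anomaly equation for $E$ of Oberdieck and Pixton \cite{ObPi}.

\subsection{Finite generation}
Theorem \ref{thm:surface} gives $F_0^{\PE}=F_0^{K_{\PP^2}}$. Hence $\partial\log\tilde\cQ=-Y$, that is, $\partial=3C^{-1}\theta$. As $C$ divides $\theta C$, we get $\partial\cR_{g,n}\subset\cR_{g,n+1}$. We have $Y\in\cR_{0,3}$. Since $\tilde\cQ\frac d{d\tilde\cQ}F^E_{1,\emptyset}=-E_2(3\tau)/24$, Theorem \ref{thm:surface} also gives
\begin{equation}\label{eq:F1}
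\partial F_1^{\PE}=-\frac{E_2(3\tau)}{24}\cdot\frac9C+\frac B{4C}=-\frac{A^2}{8C}\in\cR_{1,1}.
\end{equation}
For $g\geq2$, it writes $F_g^{\PE}$ as a linear combination of $F_g^{K_{\PP^2}}$ and of products $F^E_{h,\ba}\prod_i\partial^{a_i+2}F^{\PE}_{g_i}$, with $h\geq1$, $h+\sum g_i=g$ and $(g_i,a_i)\neq(0,0)$. By induction on $g$, each product has weight $0$ and a pole along $C$ of order at most $\sum(2g_i+a_i)=2g-2$. So it lies in $\cR_{g,0}$. This proves that $F^{\PE}_{g,n}\in\cR_{g,n}$ whenever $2g-2+n>0$.

\subsection{Proof of the holomorphic anomaly equation}
Equation \eqref{eq:HAE} says that the following series vanish:
\[
\cE_n=\nabla W_{(n)}-P_n,\qquad\text{where}\quad P_n=\sum_{i=0}^n\binom niW_{(i+1)}W_{(n-i+1)}.
\]

\begin{lem}\label{lem:E}
For all $n\geq0$, we have $\cE_{n+1}=\partial\cE_n$.
\end{lem}

\begin{proof}
By the Ramanujan identities, $[\nabla,\partial]$ is $-2Y$ times the weight operator. The series $W_{(n)}$ has weight $-n$. The difference $W_{(n+1)}-\partial W_{(n)}$ is $-\eps\,\partial F_1^{\PE}$ for $n=0$, is $Y$ for $n=2$, and is zero otherwise. By \eqref{eq:F1}, $\nabla$ kills it in every case. It follows that
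\[
\nabla W_{(n+1)}=\partial\nabla W_{(n)}+2nYW_{(n)},\qquad P_{n+1}=\partial P_n+2nYW_{(n)}.\qedhere
\]
\end{proof}

Make the substitution \eqref{eq:sub}. Then $\partial\log\tilde\cQ+\partial v_0=v_1$, and $\partial v_a=v_{a+1}$ for $a\geq1$. By the divisor equation, the operators $\tilde\cQ\,\partial/\partial\tilde\cQ$ and $\partial/\partial v_0$ agree on $F^E_{1,\emptyset}+G$ and on $\delta G$. So $\partial$ acts on both series as $\delta$, and Theorem \ref{thm:surface} gives
\begin{equation}\label{eq:KW}
K_{(n)}=W_{(n)}+\eps\,\delta^nG\qquad(n=0,1,2).
\end{equation}
Separating the two extreme terms of $P_{a+2}$, we find
\[
\nabla v_a=-\cE_{a+2}+2W_{(1)}v_{a+1}-\sum_{b+c=a}\binom{a+2}{b+1}v_bv_c .
\]
Now apply the chain rule $\nabla G=24\,\partial G/\partial E_2+\sum_aG_a\nabla v_a$. The binomial sum above cancels the one in \eqref{eq:elliptic}, and we are left with
\[
\nabla G=W_{(2)}+\eps\,\delta^2G+\eps(\delta G)^2+2W_{(1)}\,\delta G-\sum_aG_a\cE_{a+2}.
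\]
By \eqref{eq:KW}, multiplying by $\eps$ turns this into
\[
\nabla K_{(0)}-\nabla W_{(0)}=\eps K_{(2)}+K_{(1)}^2-W_{(1)}^2-\eps\sum_aG_a\cE_{a+2}.
\]
Using \eqref{eq:local} and Lemma \ref{lem:E}, we conclude that
\[
\cE_0=\eps\sum_aG_a\,\partial^{a+2}\cE_0 .
\]
Comparing lowest powers of $\eps$ shows that $\cE_0=0$. Hence all the $\cE_n$ vanish, which is \eqref{eq:HAE}.

Finally, $\partial$ raises the degree in $B$ by at most one, and $\partial F_1^{\PE}$ has degree $0$ by \eqref{eq:F1}. Suppose that $\deg_B\partial F^{\PE}_{g'}\leq2g'-2$ for $1\leq g'<g$. Then \eqref{eq:HAE} with $n=0$ gives $\deg_BF_g^{\PE}\leq2g-3$, and so $\deg_B\partial F_g^{\PE}\leq2g-2$. This completes the proof of Theorem \ref{thm:HAE}. \qed

\begin{thebibliography}{BFGW}

\bibitem[ACW]{ACW} D. Abramovich, C. Cadman and J. Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. 4 (2017).

\bibitem[AMW]{AMW} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).

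\bibitem[AW]{AW} D. Abramovich and J. Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[ASYZ]{ASYZ} M. Alim, E. Scheidegger, S.-T. Yau and J. Zhou, \emph{Special polynomial rings, quasi modular forms and duality of topological strings}, Adv. Theor. Math. Phys. 18 (2014).

\bibitem[Be]{Be} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem[BFGW]{BFGW} P. Bousseau, H. Fan, S. Guo and L. Wu, \emph{Holomorphic anomaly equation for $(\PP^2,E)$ and the Nekrasov--Shatashvili limit of local $\PP^2$}, Forum Math. Pi 9 (2021); arXiv:2001.05347.

\bibitem[BS]{BS} A. Brini and Y. Schuler, \emph{Refined Gromov--Witten invariants}, arXiv:2410.00118.

\bibitem[CI]{CI} T. Coates and H. Iritani, \emph{Gromov--Witten invariants of local $\PP^2$ and modular forms}, Kyoto J. Math. 61 (2021).

\bibitem[FWY]{FWY} H. Fan, L. Wu and F. You, \emph{Higher genus relative Gromov--Witten theory and DR-cycles}, arXiv:1907.07133.

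\bibitem[FGZ]{FGZ} J. Fu, S. Guo and Q. Zhang, \emph{The inverse local-relative correspondence and the Nekrasov--Shatashvili vanishing blowup equation}, arXiv:2610.39127.

\bibitem[GGR]{GGR} M. van Garrel, T. Graber and H. Ruddat, \emph{Local Gromov--Witten invariants are log invariants}, Adv. Math. 350 (2019).

\bibitem[Ga]{Ga} A. Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem[HW]{HW} L. Herr and J. Wise, \emph{Costello's pushforward formula: errata and generalization}, Manuscripta Math. 171 (2023).

\bibitem[Hu]{Hu} X. Hu, \emph{Localized standard versus reduced formula and genus one local Gromov--Witten invariants}, Int. Math. Res. Not. (2015).

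\bibitem[Kr]{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[LP]{LP} H. Lho and R. Pandharipande, \emph{Stable quotients and the holomorphic anomaly equation}, Adv. Math. 332 (2018).

\bibitem[Li]{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem[Ma]{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[Mu]{Mu} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem[ObPi]{ObPi} G. Oberdieck and A. Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018).

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem[WY]{WY} Y. Wang and F. You, \emph{Gromov--Witten theory of smooth pairs via projective bundles}, arXiv:2611.40305.

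\bibitem[Za]{Za} D. Zagier, \emph{Partitions, quasimodular forms, and the Bloch--Okounkov theorem}, Ramanujan J. 41 (2016).

\end{thebibliography}
\end{document}
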